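\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\HH}{\mathbb H}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Small critical exponent and convex cocompactness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Liu and Wang that a finitely
generated discrete isometry group of a pinched Hadamard manifold is convex
cocompact when its critical exponent is small. The proof rests on the
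hyperbolic law of cosines and the triangle inequality. It allows torsion and
gives the optimal threshold $1/2$. A variant reproves geometric finiteness for
torsion-free groups of exponent less than $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga$ be a \emph{Kleinian group}, that is, a group of isometries acting
properly discontinuously on $\HH^n$. For $n\le 3$, finite generation of $\Ga$
has strong geometric consequences, such as Ahlfors' finiteness theorem. For
$n\geq 4$ these break down \cite{KP}. One may hope to recover them when the
orbits grow slowly, as measured by the critical exponent $\delta(\Ga)$. This
is the subject of a question of Kapovich \cite[Problem 1.6]{Kap}.

\begin{ques}\label{ques}
Does $\delta(\Ga)<1$ force a finitely generated Kleinian group $\Ga$ to be
geometrically finite?
\end{ques}

Liu and Wang \cite[Theorem 1.2]{LW1} gave a partial answer, valid in any
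$n$-dimensional Hadamard manifold with curvature $-\kappa^2\le K\le -1$. They
found a positive constant $D(n,\kappa)<1/2$ such that finitely generated,
torsion-free, discrete groups with $\delta(\Ga)<D(n,\kappa)$ are convex
cocompact. Our purpose is to give an elementary proof of their theorem, in the
following form.

\begin{theorem}\label{thm:main}
Let $X$ be a Hadamard manifold with sectional curvature
$-\kappa^2\le K\le -1$, and let $\Ga<\Isom(X)$ be finitely generated and
discrete. If $\delta(\Ga)<1/2$, then $\Ga$ is convex cocompact.
\end{theorem}

\begin{remark}
Thus every number in $(0,1/2)$ can serve as $D(n,\kappa)$. The threshold cannot
be raised. The group generated by $z\mapsto z+1$ on $\HH^2$ is not convex
cocompact, and it has exponent $1/2$ because $d(i,i+k)=2\log|k|+O(1)$.
\end{remark}

The proof in \cite{LW1} combines the Besson--Courtois--Gallot map, a linear
isoperimetric inequality, a surgery on the escaping closed geodesics provided
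by \cite{KL}, and a quantitative Tits alternative. Recently Liu and Wang
\cite{LW2} answered Question \ref{ques} affirmatively, even for torsion-free
groups acting on proper $\CAT(-1)$ spaces. They first bound the Hausdorff
dimension of the limit set and conclude that it is a Cantor set. They then
apply Stallings' theorem on ends, Gromov's polynomial growth theorem, and
Bowditch's structure theory for convergence actions on Cantor sets \cite{Bow2}.
Hou \cite[Theorem 1.1]{Hou1} extended this result to groups that are accessible
over finite subgroups, and stated the threshold $1/2$ for them. For $\HH^n$,
the steps after the dimension bound can be replaced by theorems of Gusevskii
and Kulkarni; see \cite{Hou2}.

The constant $1/2$ is therefore known, and our contribution is the proof. We
need no information about the limit set or the algebraic structure of $\Ga$.
Instead we bound the quasiconvexity constant of an orbit directly.

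\begin{theorem}\label{thm:qc}
Let $X$ be a proper $\CAT(-1)$ space, let $o\in X$, and let $\Ga<\Isom(X)$ be a
discrete group generated by a finite set $S$. Put $L=\max_{g\in S}d(o,go)$, and
suppose that $P(s)=\sum_{\ga\in\Ga}e^{-s\,d(o,\ga o)}$ is finite for some
$s\in(0,1/2)$. Then every point $x$ on a geodesic segment with endpoints in
$\Ga o$ satisfies
\[
d(x,\Ga o)\le \frac{L+\log P(s)}{1-2s}.
\]
\end{theorem}

No assumption on torsion or accessibility is made here. The same method gives
a short proof of the geometric finiteness theorem of \cite{LW2} for pinched
manifolds. This result is not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:gf}
Let $X$ be as in Theorem \ref{thm:main}, and let $\Ga<\Isom(X)$ be finitely
generated, torsion-free and discrete. If $\delta(\Ga)<1$, then $\Ga$ is
geometrically finite.
\end{theorem}

\subsection*{Outline of the proof of Theorem \ref{thm:main}}
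Stand at a point $x$ on the geodesic between two orbit points. The two points
are seen in opposite directions, so a path joining them in the Cayley graph
sweeps out an angle of at least $\pi$. An edge at $\ga o$ contributes an angle
$O(e^{-d(x,\ga o)})$. Hence $\sum_\ga e^{-d(x,\ga o)}$ is bounded below. When
$\delta(\Ga)<1/2$, the triangle inequality shows that this sum tends to $0$ as
$x$ moves away from the orbit. So $x$ stays near the orbit.

The estimate for a single edge goes back to Floyd \cite{Floyd}. Summing it
against the Poincar\'e series is also the starting point of
\cite[Section 3.2]{LW2} and \cite{Hou1}, where the edges are viewed from the
fixed base point $o$ in order to cover the limit set. The step that shortens
the proof is to view them from the moving point $x$. The resulting lower bound
is a weighted form of the classical exponential divergence of geodesics
\cite[Proposition III.H.1.6]{BH}.

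\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and an estimate for angles.
Section \ref{sec:sum} bounds the sum above from both sides. The theorems are
deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete groups and convex hulls}
Let $X$ be a proper $\CAT(-1)$ space, for example a Hadamard manifold with
$K\le-1$. Let $\Ga<\Isom(X)$ be discrete and let $o\in X$. The \emph{critical
exponent} $\delta(\Ga)$ is the infimum of the $s>0$ for which the Poincar\'e
series $P(s)=\sum_{\ga\in\Ga}e^{-s\,d(o,\ga o)}$ converges. A set $Q\subset X$
is \emph{$\lambda$-quasiconvex} if each segment $[p,q]$ with $p,q\in Q$ stays
within distance $\lambda$ of $Q$. We write $\Hull(Q)$ for the smallest closed
convex set containing $Q$.

Now let $X$ be a Hadamard manifold with $-\kappa^2\le K\le -1$. The group $\Ga$
is \emph{convex cocompact} if it acts cocompactly on a nonempty closed convex
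subset of $X$. Such a subset contains the convex hull of the limit set
$\Lambda$, so the \emph{convex core} $C(\Ga)=\Hull(\Lambda)/\Ga$ is then
compact. To pass from quasiconvex sets to convex ones we use a standard fact,
which is based on a construction of Anderson \cite{And} and involves no group.

\begin{proposition}[{\cite[Proposition 2.5.4]{Bow1}}]\label{prop:hull}
Let $X$ be a Hadamard manifold with $-\kappa^2\le K\le -1$. For each
$\lambda\ge0$ there is $\sigma>0$ such that, for every $\lambda$-quasiconvex
set $Q\subset X$, the set $\Hull(Q)$ lies in the $\sigma$-neighborhood of $Q$.
\end{proposition}

\subsection{Angles}
Let $X$ be a $\CAT(-1)$ space. For $p,q\ne x$, let $\angle_x(p,q)$ be the angle
between $[x,p]$ and $[x,q]$. Angles at $x$ satisfy the triangle inequality, and
they are at most the corresponding angles of comparison triangles in $\HH^2$
\cite[Propositions I.1.14 and II.1.7]{BH}. We denote the Gromov product by
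$(p|q)_x=\frac12\big(d(x,p)+d(x,q)-d(p,q)\big)$. The following estimate is well
known; compare \cite{Bou}.

\begin{lemma}\label{lem:angle}
For $p,q\neq x$ we have
$\angle_x(p,q)\le \pi e^{-(p|q)_x}\le \pi e^{d(p,q)-d(x,p)}$.
\end{lemma}

\begin{proof}
Put $a=d(x,p)$, $b=d(x,q)$, $c=d(p,q)$ and $t=(p|q)_x$, so that
$0\le t\le\min\{a,b\}$. Let $\theta$ be the comparison angle at $x$. The law of
cosines in $\HH^2$ gives
\[
\sin^2\frac\theta2=\frac{\cosh c-\cosh(a-b)}{2\sinh a\,\sinh b}
=\frac{\sinh(a-t)}{\sinh a}\cdot\frac{\sinh(b-t)}{\sinh b}\le e^{-2t}.
\]
Hence $\angle_x(p,q)\le\theta\le\pi\sin(\theta/2)\le\pi e^{-t}$. Finally
$t\ge a-c$, because $b\ge a-c$.
\end{proof}

\subsection*{Notations}
From now on $X$, $o$, $\Ga$, $S$ and $L$ are as in Theorem \ref{thm:qc}. For
$x\in X$ we set
\[
W(x)=\sum_{\ga\in\Ga}e^{-d(x,\ga o)}.
\]

\section{Geometry of the orbit seen from a point}\label{sec:sum}

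The lower bound for $W$ is the only place where the proof of Theorem
\ref{thm:main} uses finite generation.

\begin{lemma}\label{lem:lower}
If $\alpha,\beta\in\Ga$ and $x\in[\alpha o,\beta o]$, then $W(x)\ge e^{-L}$.
\end{lemma}

\begin{proof}
If $x\in\Ga o$, then $W(x)\ge1$. Otherwise, let
$\alpha=\ga_0,\ga_1,\dots,\ga_k=\beta$ be a shortest path in the Cayley graph
of $(\Ga,S)$. The $\ga_i$ are distinct, and $d(\ga_io,\ga_{i+1}o)\le L$ because
$\ga_i^{-1}\ga_{i+1}\in S\cup S^{-1}$. By Lemma \ref{lem:angle},
\begin{equation}\label{eq:chain}
\pi=\angle_x(\alpha o,\beta o)\le\sum_{i<k}\angle_x(\ga_io,\ga_{i+1}o)
\le\pi e^{L}\sum_{i<k}e^{-d(x,\ga_io)}.
\end{equation}
The last sum is at most $W(x)$.
\end{proof}

The upper bound is where the number $1/2$ appears.

\begin{lemma}\label{lem:upper}
If $x\in X$, $r=d(x,\Ga o)$ and $0<s<1$, then $W(x)\le e^{-(1-2s)r}P(s)$.
\end{lemma}

\begin{proof}
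Both $W$ and $r$ are $\Ga$-invariant, so we may assume that $d(x,o)=r$. Then
every $\ga\in\Ga$ satisfies
\[
d(x,\ga o)\ge r\qquad\text{and}\qquad d(x,\ga o)\ge d(o,\ga o)-r.
\]
Averaging with weights $1-s$ and $s$ gives
$d(x,\ga o)\ge(1-2s)r+s\,d(o,\ga o)$. Now exponentiate and sum over $\ga$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Exponent less than $1/2$}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
With $r=d(x,\Ga o)$, Lemmas \ref{lem:lower} and \ref{lem:upper} give
\[
e^{-L}\le W(x)\le e^{-(1-2s)r}P(s).
\]
Take logarithms and divide by $1-2s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s$ with $\delta(\Ga)<s<1/2$. By Theorem \ref{thm:qc} the orbit $\Ga o$
is quasiconvex. By Proposition \ref{prop:hull}, the closed convex
$\Ga$-invariant set $\Hull(\Ga o)$ is covered by the translates of one compact
ball about $o$. Hence its quotient by $\Ga$ is compact.
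\end{proof}

\subsection{Exponent less than $1$}
In this subsection $X$ and $\Ga$ are as in Theorem \ref{thm:gf}, $M=X/\Ga$, and
$|g|=d(o,go)$. We replace Lemma \ref{lem:upper} by a count of pairs of orbit
points. Geodesic triangles in $X$ are $1$-slim. This has two standard
consequences: $d(x,[p,q])\le(p|q)_x+2$ for all $x,p,q$, and the union $J$ of
the segments with endpoints in $\Ga o$ is $2$-quasiconvex.

\begin{proposition}\label{prop:thick}
For each $\epsilon>0$, the set $\{y\in C(\Ga):\inj(y)\ge\epsilon\}$ is compact.
\end{proposition}

\begin{proof}
The set is closed, so it suffices to show that it is bounded. Let
$z\in\Hull(\Lambda)\subset\Hull(J)$ be a lift of one of its points. By
Proposition \ref{prop:hull}, $z$ is within a uniform distance $\sigma$ of a
point $x$ on some segment $[\alpha o,\beta o]$. We must bound $r=d(x,\Ga o)$
independently of $z$, and we may assume $r>0$. Put
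\[
A=\{\ga\in\Ga:\angle_x(\alpha o,\ga o)<\pi/3\},\qquad
B=\{\ga\in\Ga:\angle_x(\beta o,\ga o)<\pi/3\}.
\]
Stop the path in \eqref{eq:chain} at its first vertex outside $A$. By then it
has swept out an angle of at least $\pi/3$, so
$\sum_{a\in A}e^{-d(x,ao)}\ge e^{-L}/3$. By symmetry the same holds for $B$.
Since $|a^{-1}b|\le d(x,ao)+d(x,bo)$, multiplying the two bounds gives
\begin{equation}\label{eq:pairs}
\frac{e^{-2L}}{9}\le\sum_{(a,b)\in A\times B}e^{-|a^{-1}b|}.
\end{equation}

Let $(a,b)\in A\times B$ and $g=a^{-1}b$. Then $\angle_x(ao,bo)\ge\pi/3$, so
$(ao|bo)_x\le\log3$ by Lemma \ref{lem:angle}. It follows that
\[
|g|\ge 2r-2\log 3\qquad\text{and}\qquad
d(a^{-1}z,[o,go])\le\rho:=\sigma+2+\log3.
\]
The open $\epsilon$-balls about the points $\ga z$, $\ga\in\Ga$, are pairwise
disjoint. By volume comparison, a closed ball of radius $\rho+1$ contains at
most $N$ of these points, where $N$ depends only on $X$ and $\epsilon$. The
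$\rho$-neighborhood of $[o,go]$ is covered by at most $|g|+1$ such balls. As
$a$ and $g$ determine $b$, each $g$ arises from at most $N(|g|+1)$ pairs.
Therefore \eqref{eq:pairs} yields
\[
\frac{e^{-2L}}{9}\le N\sum_{|g|\ge2r-2\log3}(|g|+1)\,e^{-|g|}.
\]
Since $\delta(\Ga)<1$, the right side is a tail of a convergent series. This
bounds $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gf}]
Fix $\epsilon>0$ with $2\epsilon$ below the Margulis constant. The components
of $\{\inj\le\epsilon\}\subset M$ form a locally finite family. Each of them is
either a cusp or a compact tube about a closed geodesic. Geometric finiteness
means that the part of $C(\Ga)$ outside the cusps is relatively compact; see
\cite{Bow1,KL}. By Proposition \ref{prop:thick}, it is enough to show that
there are finitely many tubes.

The core $C(\Ga)$ is connected and contains every closed geodesic. So if there
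is more than one tube, the boundary of each tube meets $C(\Ga)$, at a point
where $\inj=\epsilon$. Every tube then meets the compact set of Proposition
\ref{prop:thick}, and local finiteness completes the proof.
\end{proof}

\end{document}
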